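\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[The regularized fourth moment of Eisenstein series]{A residue formula for the regularized fourth moment of Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Djankovi\'c and Khan that relates the regularized fourth moment of Eisenstein series to a mean value of $L$-functions. The ordinary Plancherel formula and one contour shift show that the regularization contributes three residues of the function already being integrated over the continuous spectrum. The main term is one of these residues. No regularized spectral theory and no deformation of the spectral parameters is needed.
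\end{abstract}

\maketitle

\section{Introduction}

Eisenstein series of large eigenvalue on $X=\Gamma\backslash\mathbb H$, where $\Gamma=SL_2(\mathbb Z)$, are expected to have a Gaussian value distribution. This is the Random Wave Conjecture in the form given by Hejhal and Rackner \cite{HR}. Since the fourth moment of $E(z,\frac12+iT)$ over $X$ diverges, it has to be modified before the conjecture can be tested on it. Spinu \cite{Sp} worked with the truncated series $E_A$, for which the prediction is
\begin{equation}\label{rwc}
\int_X|E_A(z,\tfrac12+iT)|^4\,d\mu\sim\frac{36}{\pi}\log^2T,\qquad d\mu=\frac{dx\,dy}{y^2},
\end{equation}
and he proved the bound $O(T^\epsilon)$. Djankovi\'c and Khan \cite{DK1}, following a suggestion of Young, kept the Eisenstein series intact and used Zagier's regularized integral \cite{Za}. Our purpose is to give a simpler proof of their main theorem.

\begin{thm}[Regularized fourth moment and $L$-functions {\cite[Theorem 1.1]{DK1}}]\label{main}
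Let $\{u_j\}$ be an orthonormal basis of even and odd Hecke--Maass cusp forms for $\Gamma$, with eigenvalues $\frac14+t_j^2$ and completed $L$-functions $\Lambda(s,u_j)$, and let $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. For every $\epsilon>0$, as $T\to\infty$,
\begin{multline*}
\int_X^{reg}|E(z,\tfrac12+iT)|^4\,d\mu=\frac{24}{\pi}\log^2T\\
+\sum_{j\ge1}\frac{\cosh(\pi t_j)}{2}\,
\frac{|\Lambda(\frac12+2iT,u_j)|^2\,\Lambda^2(\frac12,u_j)}{L(1,\mathrm{sym}^2u_j)\,|\xi(1+2iT)|^4}
+O(\log^{5/3+\epsilon}T).
\end{multline*}
\end{thm}

\noindent The same authors later evaluated the sum over $j$ in \cite{DK2}, and went on to prove \eqref{rwc} for fixed $A$ in \cite{DK3}. Neither result is used here.

The proof in \cite{DK1} rests on the regularized Plancherel formula of Michel and Venkatesh \cite{MV}. That formula does not apply to $|E|^2$ or $E^2$, so the four Eisenstein series are first given different parameters. This produces eight extra terms, each of which has a pole when the parameters come together. One must expand them all, check that the poles cancel, and collect what remains. Pan \cite{Pa} follows the same route in the level aspect.

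We keep the parameters fixed and apply the ordinary Plancherel formula to the truncation of $|E|^2$. Spinu truncated before squaring, which alters the inner products with cusp forms; truncating after squaring does not. The outcome is the exact formula
\begin{multline}\label{exact}
\int_X^{reg}|E|^4\,d\mu=\sum_{j\ge1}|\langle|E|^2,u_j\rangle|^2
+\frac1{4\pi}\int_{-\infty}^\infty|R(\tfrac12+it)|^2\,dt\\
+\sum_{p\in\{1,\,1\pm2iT\}}\Res_{s=p}\frac{R(s)^2}{\varphi(s)},
\end{multline}
where $E=E(z,\frac12+iT)$ and
\begin{equation}\label{R}
R(s)=\frac{\xi(s)^2\,\xi(s+2iT)\,\xi(s-2iT)}{|\xi(1+2iT)|^2\,\xi(2s)},\qquad
\varphi(s)=\frac{\xi(2s-1)}{\xi(2s)}.
\end{equation}
The key step is to complete a square, in \eqref{square} below. This disposes of every residue that depends on the truncation without computing any of them. The main term $\frac{24}{\pi}\log^2T$ is then read off from the pole at $s=1$.

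The same tools shorten the proof of the second result of \cite{DK1}. Here $\cD_A$ is the standard fundamental domain cut off at height $A$.

\begin{thm}[The Random Wave prediction {\cite[Theorem 1.2]{DK1}}]\label{second}
Let $A=A(T)\to\infty$ with $A=o(\log^2T)$. Suppose that \eqref{rwc} holds, and that it also holds with $X$ replaced by $\cD_A$. Then
$$
\int_X^{reg}|E(z,\tfrac12+iT)|^4\,d\mu\sim\frac{72}{\pi}\log^2T.
$$
\end{thm}

\noindent In \cite{DK1} the slow growth of $A$ is left implicit in the statement, and the proof is given for $A\ll\log T$.

Several ingredients are not new. Lemma \ref{RS} is the unfolding computation of Luo and Sarnak \cite{LS} and Zagier \cite{Za}, Lemma \ref{trunc} is a form of the basic identity of \cite{Za}, and Lemma \ref{cont} follows Spinu. We prove all three. The contour shift is modelled on the classical spectral decomposition of incomplete Eisenstein series \cite[Chapter 7]{Iw}. Extra terms are also known to appear as residues when a spectral expansion is continued in auxiliary parameters; see \cite{Mo} and, more recently, \cite{DJN,Ya}. What we add is the direct derivation of \eqref{exact}.

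\section{Eisenstein series}

Throughout, $z=x+iy$ and $s=\sigma+it$. The series $E(z,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Im(\gamma z)^s$ converges for $\sigma>1$, and its meromorphic continuation is
$$
E(z,s)=e(y,s)+\frac2{\xi(2s)}\sum_{n\ne0}\tau_{s-1/2}(|n|)\sqrt y\,K_{s-1/2}(2\pi|n|y)\,e^{2\pi inx},
$$
where $e(y,s)=y^s+\varphi(s)y^{1-s}$ and $\tau_\alpha(n)=\sum_{ad=n}(a/d)^\alpha$; see \cite[Chapter 3]{Iw}. In the half-plane $\sigma\ge\frac12$, both $E(z,s)$ and $\varphi(s)$ are holomorphic apart from a simple pole at $s=1$ with residue $3/\pi$. We have $|\varphi(\frac12+it)|=1$, $\xi(s)=\xi(1-s)$, $\Res_{s=1}\xi(s)=1$ and $\xi(2)=\pi/6$. We also recall from \cite[Chapter III]{Ti} that
\begin{equation}\label{edge}
\zeta(s)^{\pm1}\ll\log|t|\qquad(\sigma\ge1,\ |t|\ge2).
\end{equation}
Together with Stirling's formula and the convexity bound for $\zeta(2s-1)$, this gives
\begin{equation}\label{phi}
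\varphi(s)\ll|t|^\epsilon\qquad(\tfrac12\le\sigma\le2,\ |t|\ge1).
\end{equation}

We identify $X$ with $\cD=\{z:|z|\ge1,\ |x|\le\frac12\}$. For $A>1$, let $\cD_A$ and $\cC_A$ be the parts of $\cD$ where $y\le A$ and $y>A$. The truncated series is $E_A(z,s)=E(z,s)-e(y,s)\mathbf 1_{y>A}$ on $\cD$. For $T>0$ put $c=\varphi(\frac12+iT)$ and
$$
F(z)=|E(z,\tfrac12+iT)|^2,\qquad
\Phi(y)=|e(y,\tfrac12+iT)|^2=2y+\bar c\,y^{1+2iT}+c\,y^{1-2iT}.
$$
Then $F-\Phi$ decays exponentially as $y\to\infty$, and
$$
\int_0^1F(z)\,dx=\Phi(y)+b(y),\qquad
b(y)=\frac{8y}{|\xi(1+2iT)|^2}\sum_{n\ge1}\tau_{iT}(n)^2K_{iT}(2\pi ny)^2.
$$

An even cusp form $u_j$ with Hecke eigenvalues $\lambda_j(n)$ has the expansion
$$
u_j(z)=\rho_j\sum_{n\ne0}\lambda_j(|n|)\sqrt y\,K_{it_j}(2\pi|n|y)\,e^{2\pi inx},\qquad
|\rho_j|^2=\frac{2\cosh(\pi t_j)}{L(1,\mathrm{sym}^2u_j)},
$$
and $\Lambda(s,u_j)=\pi^{-s}\Gamma(\frac{s+it_j}2)\Gamma(\frac{s-it_j}2)\sum_{n\ge1}\lambda_j(n)n^{-s}$.

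\begin{lem}\label{RS}
For $\sigma>1$ we have $\int_0^\infty b(y)y^{s-2}\,dy=R(s)$, the integral converging absolutely. Moreover, $|\langle F,u_j\rangle|^2$ is the $j$th term of the sum in Theorem \ref{main}.
\end{lem}

\begin{proof}
Let $(\lambda,r)$ be $(\tau_{iT},T)$, or $(\lambda_j,t_j)$ with $u_j$ even. Put $L(s)=\sum\lambda(n)n^{-s}$, and let $\Lambda(s)$ be $\xi(s+iT)\xi(s-iT)$ or $\Lambda(s,u_j)$ accordingly. The Hecke relations and \cite[6.576.4]{GR} give
\begin{align*}
\sum_{n\ge1}\frac{\tau_{iT}(n)\lambda(n)}{n^s}&=\frac{L(s+iT)L(s-iT)}{\zeta(2s)},\\
\int_0^\infty K_{iT}(y)K_{ir}(y)\,y^{s-1}dy&=\frac{2^{s-3}}{\Gamma(s)}\prod_{\pm,\pm}\Gamma\Big(\frac{s\pm iT\pm ir}2\Big).
\end{align*}
Hence
$$
8\sum_{n\ge1}\tau_{iT}(n)\lambda(n)\int_0^\infty K_{iT}(2\pi ny)K_{ir}(2\pi ny)\,y^{s-1}dy
=\frac{\Lambda(s+iT)\Lambda(s-iT)}{\xi(2s)}.
$$
In the first case everything converges absolutely for $\sigma>1$, and this is the first assertion. In the second case, unfolding $E(z,s)$ for large $\sigma$ gives
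$$
\int_XE(z,s)E(z,\tfrac12+iT)\overline{u_j(z)}\,d\mu
=\frac{\overline{\rho_j}}2\,\frac{\Lambda(s+iT,u_j)\Lambda(s-iT,u_j)}{\xi(1+2iT)\,\xi(2s)}.
$$
Continue to $s=\frac12-iT$ and take the squared modulus. For odd $u_j$, both $\langle F,u_j\rangle$ and $\Lambda(\frac12,u_j)$ are zero.
\end{proof}

\section{The regularized integral and the ordinary Plancherel formula}

In this section $T>0$ is fixed. Zagier's regularized integral of $F^2$ is
\begin{equation}\label{reg}
\int_X^{reg}F^2\,d\mu=\int_{\cD_A}F^2\,d\mu+\int_{\cC_A}(F^2-\Phi^2)\,d\mu-\int_0^A\Phi(y)^2\,\frac{dy}{y^2},
\end{equation}
which does not depend on $A>1$; see \cite{Za} or \cite[(3.3)]{DK1}. Let $F_A=F-\Phi\,\mathbf 1_{y>A}$ on $\cD$. This function is real and decays exponentially, and \eqref{reg} shows that
\begin{equation}\label{limit}
\int_X^{reg}F^2\,d\mu=\lim_{A\to\infty}\Big(\|F_A\|_2^2-\int_0^A\Phi(y)^2\,\frac{dy}{y^2}\Big).
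\end{equation}
Define
$$
M(s)=\int_{\cD}F_A(z)E(z,s)\,d\mu,\qquad
h(s)=\frac{2A^s}{s}+\frac{\bar c\,A^{s+2iT}}{s+2iT}+\frac{c\,A^{s-2iT}}{s-2iT}.
$$
For $\sigma\ge\frac12$ the function $M$ is holomorphic except for at most a simple pole at $s=1$, with residue $\frac3\pi\langle F_A,1\rangle$. As for $h$, we have
\begin{equation}\label{h}
\begin{aligned}
h(s)&=\int_0^A\Phi(y)y^{s-2}\,dy&&(\sigma>0),\\
h(1-s)&=-\int_A^\infty\Phi(y)y^{-s-1}\,dy&&(\sigma>1).
\end{aligned}
\end{equation}
By the first of these and Plancherel's theorem for the Mellin transform,
\begin{equation}\label{hnorm}
\frac1{2\pi}\int_{-\infty}^\infty|h(\tfrac12+it)|^2\,dt=\int_0^A\Phi(y)^2\,\frac{dy}{y^2},
\end{equation}
which is exactly the quantity subtracted in \eqref{limit}.

\begin{lem}\label{trunc}
We have $M(s)=R(s)+h(s)+\varphi(s)h(1-s)$.
\end{lem}

\begin{proof}
By analytic continuation we may assume $\sigma>1$. If $z\in\cD$ and $\gamma\notin\Gamma_\infty$, then $\Im(\gamma z)\le1$. So the terms of $E(z,s)$ with $\Im(\gamma z)\le A$ add up to $E(z,s)-y^s\mathbf 1_{y>A}$, and unfolding gives
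$$
\int_{\cD}F(z)\big(E(z,s)-y^s\mathbf 1_{y>A}\big)\,d\mu=\int_0^A\big(\Phi(y)+b(y)\big)y^{s-2}\,dy.
$$
This is justified because $F\ge0$ and the right side converges absolutely. Subtracting the left side from $M(s)$ leaves
$$
\int_{\cC_A}\big(F(z)y^s-\Phi(y)E(z,s)\big)\,d\mu
=\int_A^\infty b(y)y^{s-2}\,dy-\varphi(s)\int_A^\infty\Phi(y)y^{-s-1}\,dy.
$$
Add the two identities and use Lemma \ref{RS} and \eqref{h}.
\end{proof}

\begin{prop}\label{prop}
Formula \eqref{exact} holds for every $T>0$.
\end{prop}

\begin{proof}
Cusp forms have no constant term, so $\langle F_A,u_j\rangle=\langle F,u_j\rangle$. The Plancherel formula for $L^2(X)$ \cite[Theorem 7.3]{Iw} therefore reads\footnote{To pass from smooth compactly supported functions to $F_A$, approximate in the norm of $L^2(\cD,y\,d\mu)$, for which integration against $E(z,\frac12+it)$ is continuous.}
\begin{equation}\label{planch}
\|F_A\|_2^2=\frac3\pi\langle F_A,1\rangle^2+\sum_{j\ge1}|\langle F,u_j\rangle|^2
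+\frac1{4\pi}\int_{-\infty}^\infty|M(\tfrac12+it)|^2\,dt.
\end{equation}
On the line $\sigma=\frac12$ we have $h(1-s)=\overline{h(s)}$ and $|\varphi(s)|=1$, while the functional equation of $\xi$ gives $\varphi(s)\overline{R(s)}=R(s)$. So on this line Lemma \ref{trunc} yields
\begin{equation}\label{expand}
|M|^2=|R|^2+2|h|^2+2\Re B,\qquad B(s)=2R(s)h(1-s)+\varphi(s)h(1-s)^2.
\end{equation}

We move the integral of $B$ to the line $\sigma=2$. In the strip $\frac12\le\sigma\le2$ the poles of $B$ lie in $\cP=\{1,1\pm2iT\}$, because $\xi(2s)$ has no zeros there. As $|t|\to\infty$ in the strip, $R(s)$ decays exponentially, so $B(s)\ll_{A,T}|t|^{-2+\epsilon}$ by \eqref{phi}. On the new line $h(1-s)\ll_T A^{-1}|s|^{-1}$, and so $B(s)\ll_TA^{-1}|s|^{-2+\epsilon}$. Thus
$$
\frac1{2\pi}\int_{-\infty}^\infty B(\tfrac12+it)\,dt=-\sum_{p\in\cP}\Res_{s=p}B(s)+O_T(A^{-1}).
$$
To find the residues, complete the square and use Lemma \ref{trunc} once more:
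\begin{equation}\label{square}
B(s)=\frac{\big(M(s)-h(s)\big)^2}{\varphi(s)}-\frac{R(s)^2}{\varphi(s)}.
\end{equation}
The first quotient is holomorphic at $1\pm2iT$, since $M$ and $h$ are holomorphic there and $\varphi(1\pm2iT)=\xi(1\pm4iT)/\xi(2\pm4iT)\ne0$. At $s=1$ the residues of $M-h$ and $\varphi$ are $\frac3\pi\langle F_A,1\rangle$ and $\frac3\pi$, so this quotient has residue $\frac3\pi\langle F_A,1\rangle^2$. Hence
\begin{equation}\label{Bint}
\frac3\pi\langle F_A,1\rangle^2+\frac1{2\pi}\int_{-\infty}^\infty B(\tfrac12+it)\,dt
=\sum_{p\in\cP}\Res_{s=p}\frac{R(s)^2}{\varphi(s)}+O_T(A^{-1}).
\end{equation}
The integral here is real, as $B(\bar s)=\overline{B(s)}$. Insert \eqref{expand} into \eqref{planch} and apply \eqref{hnorm} and \eqref{Bint}. By \eqref{limit}, letting $A\to\infty$ gives \eqref{exact}.
\end{proof}

{\em Remark:} Written out in terms of derivatives of $\xi$, the three residues are the last three terms of \cite[Proposition 4.2]{DK1}. We will not need those expressions.

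\section{Proof of Theorem \ref{main}}

Lemma \ref{RS} identifies the sum over $j$ in \eqref{exact}, so it remains to estimate the residues and the integral. We use three classical facts about $\zeta$, valid for large $|t|$ and $Y$. The first is the Vinogradov--Korobov estimate \cite[Theorem 8.29]{IK}: for some absolute $c_0>0$,
\begin{equation}\label{VK}
\zeta(s)\ne0\quad\text{and}\quad\frac{\zeta'}{\zeta}(s)\ll\ell(t)
\qquad\text{for }\sigma\ge1-\frac{c_0}{\ell(t)},
\end{equation}
where $\ell(t)=(\log|t|)^{2/3}(\log\log|t|)^{1/3}$. The others are Weyl's bound and the fourth moment bound \cite[Chapters V and VII]{Ti}:
\begin{equation}\label{Weyl}
\zeta(\tfrac12+it)\ll|t|^{1/6+\epsilon},\qquad\int_0^Y|\zeta(\tfrac12+it)|^4\,dt\ll Y\log^4Y.
\end{equation}
Fix $0<\epsilon<\frac13$, let $T$ be large, and put $\cL=(\log T)^{2/3+\epsilon}$.

\begin{lem}\label{local}
{\rm(i)} In the disc $|w|\le1/\cL$ we have
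$$
R(1+w)=\frac6\pi\,\frac{T^w}{w^2}\,U(w),
$$
where $U$ is holomorphic, $U(0)=1$, and $U(w)\ll1$ uniformly in $T$.

{\rm(ii)} In the discs of radius $1/\cL$ about $1\pm2iT$ the function $\varphi$ has no zeros, and on their boundaries both $|R(s)|$ and $|\varphi(s)|$ are $T^{-1/2+o(1)}$.
\end{lem}

\begin{proof}
Let $v\in\{\pm2T,\pm4T\}$ and $|w|\le2/\cL$. By Stirling's formula and \eqref{VK}, we have $\frac{\xi'}{\xi}(1+iv+w)=\frac12\log T+O(\cL)$. Integrating from $0$ to $w$ gives
\begin{equation}\label{xi}
\xi(1+iv+w)=\xi(1+iv)\,T^{w/2}e^{O(1)}.
\end{equation}
Part (i) follows from this and \eqref{R}, since $w^2\xi(1+w)^2/\xi(2+2w)$ is holomorphic at $w=0$ with value $6/\pi$.

For (ii), let $s=1\pm2iT+w$ with $|w|\le1/\cL$. Then $\xi(2s-1)\ne0$ by \eqref{xi}. When $|w|=1/\cL$, both $|T^w|$ and $|\xi(1+w)|$ are $T^{o(1)}$. So by \eqref{R} and \eqref{xi}, each of $|R(s)|$ and $|\varphi(s)|$ has the form $T^{o(1)}|\xi(1\pm4iT)/\xi(2s)|$. This is $T^{-1/2+o(1)}$ by Stirling's formula and \eqref{edge}.
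\end{proof}

Integrating over the circles in (ii), we see that the residues of $R^2/\varphi$ at $1\pm2iT$ are $O(T^{-1/2+o(1)})$. Next, $1/\varphi(1+w)=\frac\pi3w+O(w^2)$, so (i) gives
$$
\frac{R(1+w)^2}{\varphi(1+w)}=\frac{12}\pi\,\frac{T^{2w}}{w^3}\,V(w),
$$
where $V$ has the properties listed for $U$. Cauchy's inequality gives $V'(0)\ll\cL$ and $V''(0)\ll\cL^2$. Therefore
\begin{equation}\label{mainterm}
\begin{aligned}
\Res_{s=1}\frac{R(s)^2}{\varphi(s)}&=\frac{12}\pi\Big(2\log^2T+2V'(0)\log T+\tfrac12V''(0)\Big)\\
&=\frac{24}\pi\log^2T+O(\log^{5/3+\epsilon}T).
\end{aligned}
\end{equation}

For the integral in \eqref{exact}, a weak form of \cite[Proposition 3.4]{Sp} is enough.

\begin{lem}\label{cont}
We have $\int_{-\infty}^\infty|R(\frac12+it)|^2\,dt\ll T^{-1/8}$.
\end{lem}

\begin{proof}
Put $f(t)=|\zeta(\frac12+it)|^2(1+|t|)^{-1/2}$. Stirling's formula and \eqref{edge} give
$$
|R(\tfrac12+it)|^2\ll f(t)^2f(t+2T)f(t-2T)\,e^{-\pi\max(0,\,|t|-2T)}\log^6(T+|t|).
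$$
Weyl's bound implies $f(t)\ll(1+|t|)^{-1/7}$. Hence the range $|t|>3T$ contributes an exponentially small amount. Also $f(t+2T)f(t-2T)\ll T^{-1/7}$, because one of $|t\pm2T|$ is at least $2T$. Finally, $\int_{-3T}^{3T}f(t)^2\,dt\ll\log^5T$ by \eqref{Weyl} and partial summation.
\end{proof}

Thus in \eqref{exact} the sum over $j$ is the required mean value, the residue at $s=1$ is given by \eqref{mainterm}, and the remaining terms are $O(T^{-1/8})$. This proves Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{second}}

We begin as in \cite[Section 5]{DK1}. Abbreviate $e=e(y,\frac12+iT)$ and $E_A=E_A(z,\frac12+iT)$, and let
$$
J=\int_{\cC_A}|eE_A|^2\,d\mu=\int_A^\infty\Phi(y)b(y)\,\frac{dy}{y^2}.
$$
Both $e$ and $E_A$ become real on multiplication by $\xi(1+2iT)/|\xi(1+2iT)|$. So on $\cC_A$ we may expand $F^2=|e+E_A|^4$ by the binomial theorem. The term linear in $E_A$ integrates to zero in $x$, and we bound the cubic term by Cauchy--Schwarz. Since $\Phi(y)\le4y$, formula \eqref{reg} becomes
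$$
\int_X^{reg}F^2\,d\mu=\int_X|E_A|^4\,d\mu+6J+O\bigg(A+J^{1/2}\Big(\int_{\cC_A}|E_A|^4\,d\mu\Big)^{1/2}\bigg).
$$
By hypothesis the first term on the right is $\sim\frac{36}\pi\log^2T$, while $A$ and $\int_{\cC_A}|E_A|^4\,d\mu$ are $o(\log^2T)$. It is therefore enough to show that $J\sim\frac6\pi\log^2T$.

Mellin inversion in Lemma \ref{RS}, followed by \eqref{h}, gives
$$
J=-\frac1{2\pi i}\int_{(2)}R(s)h(1-s)\,ds.
$$
Move the contour to $\sigma=\frac12$. By Cauchy--Schwarz, \eqref{hnorm} and Lemma \ref{cont}, the new integral is $O(A^{1/2}T^{-1/16})=o(1)$. We evaluate the residues at the points of $\cP$ on circles of radius $1/\cL$, where $A^{1-s}\ll1$ and so $h(1-s)\ll\cL$. Those at $1\pm2iT$ are $o(1)$ by Lemma \ref{local}(ii). On the circle $s=1+w$ we have $-h(1-s)=2A^{-w}/w+O(1/T)$ and $R(s)\ll T^{o(1)}$. Lemma \ref{local}(i) and Cauchy's inequality, applied to $A^{-w}U(w)$ as in \eqref{mainterm}, now give
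$$
J=\frac{12}\pi\Res_{w=0}\frac{T^wA^{-w}U(w)}{w^3}+o(1)=\frac6\pi\log^2T+O(\log^{5/3+\epsilon}T).
$$
This proves Theorem \ref{second}. \qed

\end{document}
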